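\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=\textup{(\arabic*)},noitemsep,topsep=3pt,leftmargin=*}
\setlist[itemize]{noitemsep,topsep=3pt,leftmargin=*}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\env}{env}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\let\leq\leqslant
\let\geq\geqslant

\title{Conflict-free coloring of segments that cross a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any $n$ segments crossing a common line can be colored with $O(\log n)$ colors so that every non-isolated segment has exactly one neighbor of some color.
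The bound is optimal.
It closes the gap between $\log n$ and $\log^3n$ left by Keller, Rok, and Smorodinsky for grounded L-shapes, and it extends to rays and unit segments.
For curves that cross a fixed curve, with a bounded number of crossings per pair, we obtain the same bound up to a factor of inverse Ackermann type.
We also show that $k$-colorable string graphs have conflict-free colorings with $O(k\log n)$ colors, which is optimal for $k\leq n^{1/2-\varepsilon}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Overview}

A coloring of the vertices of a graph $G$ is \emph{conflict-free} if for every non-isolated vertex $v$, some color occurs exactly once on the neighbors of $v$.
The coloring need not be proper, and $v$ is not counted among its own neighbors.
The least number of colors in such a coloring is denoted by $\cf(G)$.
We study this parameter for \emph{string graphs}, whose vertices are curves (simple arcs) in the plane and whose edges join the curves that meet.

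Graphs on $n$ vertices satisfy $\cf(G)=O(\sqrt n)$ \cite{Che09,PT09}, and this order is attained already by straight-line segments.
Indeed, if we take $m$ pairwise crossing segments in general position and add a tiny segment at every crossing point, then the $m$ original segments must get distinct colors.
Keller, Rok, and Smorodinsky \cite{KRS21} found that far fewer colors suffice for some families attached to a common boundary.
For chords of a circle, they determined the right order to be $\log n$.
For the more general \emph{grounded L-shapes}, that is, L-shapes whose vertical parts all meet one horizontal line, they proved a lower bound of $\Omega(\log n)$ and an upper bound of $O(\log^3n)$.
We show that the lower bound is the truth, even for the larger class of segments that cross a line.
Here a segment \emph{crosses} a line if the two have exactly one common point.

\begin{theorem}
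\label{thm:segments}
If $G$ is the intersection graph of $n$ segments all of which cross a fixed line, then $\cf(G)=O(\log n)$.
\end{theorem}

\begin{corollary}
\label{cor:classes}
The maximum of $\cf(G)$ over the intersection graphs of $n$ grounded L-shapes is $\Theta(\log n)$.
The same holds for $n$ rays and for $n$ segments of unit length.
\end{corollary}

For curves in place of segments, we come within a very slowly growing factor of this bound.
Let $\alpha$ denote the inverse Ackermann function.

\begin{theorem}
\label{thm:curves}
For every $t\geq 1$, there is a constant $\nu$ with the following property.
Let $G$ be the intersection graph of $n$ curves in general position such that any two of them cross at most $t$ times and each of them crosses a fixed curve between $1$ and $t$ times.
Then $\cf(G)=O_t(2^{\alpha(n)^\nu}\log n)$.
If $t=1$, then $\cf(G)=O(\alpha(n)\log n)$.
\end{theorem}

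We do not know whether the factor depending on $\alpha(n)$ can be removed.
The bound on the number of crossings per pair cannot be dropped.
To see this, let $m$ curves start on a line and run along it, and let each pair of them in turn descend to a short vertical segment standing on the line.
Again, the $m$ curves need distinct colors.

\subsection*{Context}

Conflict-free colorings were introduced for geometric hypergraphs by Even, Lotker, Ron, and Smorodinsky \cite{ELRS03} as a model of frequency assignment.
The version for neighborhoods in graphs is due to Cheilaris \cite{Che09} and to Pach and Tardos \cite{PT09}.
The latter authors showed that the variant with closed neighborhoods behaves quite differently: there, $O(\log^2n)$ colors suffice for all graphs.
For open neighborhoods, Keller and Smorodinsky \cite{KS20} proved the bound $O(\log n)$ for intersection graphs of pseudo-discs, and Keszegh \cite{Kes20} generalized it to hypergraphs defined by pseudo-discs and regions of linear union complexity.

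The usual route to such bounds goes back to \cite{ELRS03} and to Har-Peled and Smorodinsky \cite{HS05}.
One repeatedly spends a new color on a large independent set in an auxiliary ``Delaunay graph'' of the uncolored objects.
If that graph always has bounded average degree, then the process ends after $O(\log n)$ rounds.
Two obstacles arise for segments that cross a line.
First, the segments whose neighborhoods we have to serve can cross one another, and then the Delaunay graph can be dense.
We overcome this by serving all but an independent set of vertices with a separate palette.
Second, even for pairwise disjoint segments, the natural estimate for the Delaunay graph comes from lower envelopes, and the lower envelope of $n$ segments can have $\Theta(n\alpha(n))$ pieces \cite{HS86,WS88}.
This estimate leads to $O(\alpha(n)\log n)$ colors.
Our main technical result, Theorem~\ref{thm:systems}, eliminates the extra factor.

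\subsection*{Bounded chromatic number}

Keller, Rok, and Smorodinsky \cite{KRS21} also proved that string graphs with chromatic number at most $k$ satisfy $\cf(G)=O(k^2\log n)$, against a lower bound of $\Omega(\log n)$.
The first step of our proof yields the correct dependence on $k$.

\begin{theorem}
\label{thm:colorable}
Every $k$-colorable string graph $G$ on $n$ vertices satisfies $\cf(G)=O(k\log n)$.
For every fixed $\varepsilon>0$, all large $n$, and $2\leq k\leq n^{1/2-\varepsilon}$, there is a $k$-colorable intersection graph $G$ of $n$ segments with $\cf(G)=\Omega_\varepsilon(k\log n)$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:segments}}

\subsection*{Setup}

All families are finite, $\log$ is the binary logarithm, and $n\geq 2$.
For a set of vertices or a subgraph $X$ of a graph $H$, we let $N_H[X]$ consist of the vertices of $X$ and their neighbors.

Let $U$ and $S$ be disjoint sets of vertices of a graph, where $S$ is independent.
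We call the members of $S$ \emph{probes}.
We let $\cf(U,S)$ be the least number of colors in a coloring of $U$ such that every probe with a neighbor in $U$ has exactly one neighbor of some color.
Using disjoint palettes shows that
\begin{equation}
\label{eq:additive}
\cf(U_1\cup U_2,S)\leq\cf(U_1,S)+\cf(U_2,S)\quad\text{for disjoint $U_1$ and $U_2$.}
\end{equation}

\subsection*{Initial reduction}

All three theorems rely on the following lemma.

\begin{lemma}
\label{lem:probes}
Every string graph $G$ on $n$ vertices has an independent set $S$ and a set of vertices $U$ disjoint from $S$ such that $\cf(G)\leq\cf(U,S)+9\log n+1$.
\end{lemma}

We derive it from a separator lemma in the spirit of the fundamental cycle separators of Lipton and Tarjan \cite{LT79}.
Neighborhoods of shortest paths were used to cut string graphs by Gavenčiak et~al.\ \cite{GGJ+18}, and the parity argument below is a simple instance of Gromov's filling method \cite{Gro10}.
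We claim no novelty for the lemma, but we prove it in the form that we need.

\begin{lemma}
\label{lem:separator}
Let $H$ be a connected string graph on $m$ vertices, let $r$ be a vertex of $H$, and for every vertex $v$, let $P_v$ be a path from $r$ to $v$.
There are vertices $a,b,c$, not necessarily distinct, such that every component of $H-N_H[P_a\cup P_b\cup P_c]$ has at most $m/2$ vertices.
\end{lemma}

\begin{proof}
Represent $H$ by polygonal curves with finitely many intersection points.
Their union is a plane graph.
By subdividing its edges and then adding new edges, we obtain a plane triangulation $T$ with at least four vertices and connected sets $X_v\subseteq V(T)$, for $v\in V(H)$, that cover $V(T)$ and have intersection graph $H$.
Fix $o\in X_r$.
For every $x\in V(T)$, choose $v(x)$ with $x\in X_{v(x)}$, and choose a path $Q_x$ in $T$ from $o$ to $x$ within the union of the sets $X_v$ with $v$ on $P_{v(x)}$.

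Suppose the lemma fails.
Then, for every set $A$ of two or three vertices of $T$, the graph $H-N_H[\bigcup_{x\in A}P_{v(x)}]$ has a unique component with more than $m/2$ vertices.
Let $B(A)$ be the union of the sets $X_v$ over this component.
The set $B(A)$ is connected in $T$ and disjoint from $Q_x$ for every $x\in A$.
Moreover, $A'\subseteq A$ implies $B(A)\subseteq B(A')$.

We add sets of edges, and sets of faces, modulo $2$.
For an edge $xy$ of $T$, all degrees in the edge set $Q_x+Q_y+xy$ are even, so this set is the boundary of exactly two sets of faces, which are complementary.
None of its edges is incident with the connected set $B(\{x,y\})$.
Hence one of the two sets of faces contains all faces incident with $B(\{x,y\})$.
Let $F_{xy}$ be the other one.

Let $\varphi=xyz$ be a face.
The boundary of $F_{xy}+F_{yz}+F_{zx}$ is $xy+yz+zx$, so this sum is $\{\varphi\}$ or the complement of $\{\varphi\}$.
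A face incident with $B(\{x,y,z\})$ differs from $\varphi$ and belongs to none of the three summands.
Therefore, $F_{xy}+F_{yz}+F_{zx}=\{\varphi\}$.
Add these equalities over all faces.
Every $F_{xy}$ occurs twice, so the left-hand sides cancel, whereas the right-hand sides add up to the set of all faces.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:probes}]
We delete the vertices of $G$ in stages $0,1,2,\ldots$, and each stage has its own nine colors.
In a stage, we treat every component $H$ of the remaining graph as follows.
If $H$ is a single vertex, then we put that vertex in $S$ and delete it.
Otherwise, we apply Lemma~\ref{lem:separator} to shortest paths in $H$ from an arbitrary vertex $r$.
We can assume that one of the three resulting paths has an edge, because extending a path preserves the conclusion.
Let $D_H$ be the set of vertices of these paths.
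We color every $v\in D_H$ by the index of the first path that contains $v$ together with the distance from $r$ to $v$ in $H$ modulo $3$.
Then we delete $N_H[D_H]$.

Two vertices of $D_H$ with the same color lie on one shortest path at distance at least $3$, so they have no common neighbor in $H$.
Since $D_H$ is connected and $\lvert D_H\rvert\geq 2$, every vertex of $N_H[D_H]$ has a neighbor in $D_H$.
It has no neighbor in any other component of the same stage.
Thus every vertex of $N_H[D_H]$ has exactly one neighbor of some color of that stage.
The components in stage $i$ have at most $n/2^i$ vertices, so at most $9\log n$ colors are used.

Let $D$ be the union of all the sets $D_H$, and let $U=V(G)\setminus(D\cup S)$.
A vertex $s\in S$ has no neighbor that is deleted in the same or a later stage, so $S$ is independent.
It has no neighbor in a set $D_H$ from an earlier stage either, or else it would have been deleted then.
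Hence all neighbors of $s$ lie in $U$.
To complete a conflict-free coloring of $G$, we use $\cf(U,S)$ new colors on $U$ and one more color on $S$.
\end{proof}

\subsection*{Reduction to systems of profiles}

Let $S$ be a non-empty finite linearly ordered set.
A \emph{profile} is a function $f\colon S\to\R\cup\{\infty\}$ together with a non-empty interval $I(f)$ of $S$, its \emph{domain}, such that $f=\infty$ outside $I(f)$.
The value $\infty$ is allowed inside the domain too.
A family of functions has \emph{no ties} if no two of them take the same finite value at the same point.
A family of profiles is \emph{straight} if it has no ties and there are no two members $f,g$ and points $p<q<r$ in $I(f)\cap I(g)$ with
\begin{equation}
\label{eq:alternation}
f(p)<g(p),\qquad g(q)<f(q),\qquad f(r)<g(r).
\end{equation}
A profile with a one-point domain never takes part in \eqref{eq:alternation}.

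A \emph{$c$-system} on a finite set $U$ consists of $c$ straight families $(f^i_u)_{u\in U}$, where $1\leq i\leq c$, such that
\begin{itemize}
\item for all $u\in U$ and $s\in S$, at most one of the values $f^1_u(s),\ldots,f^c_u(s)$ is finite,
\item the functions $f_u=\min_if^i_u$, for $u\in U$, have no ties.
\end{itemize}
For $s\in S$, let $N(s)=\{u\in U\colon f_u(s)<\infty\}$.
A coloring of a set $W\subseteq U$ is \emph{conflict-free} if every non-empty set of the form $N(s)\cap W$ contains exactly one element of some color.

\begin{theorem}
\label{thm:systems}
For every $c$-system on a set $U$ with $\lvert U\rvert\leq n$, there is a conflict-free coloring of $U$ with $O_c(\log n)$ colors.
\end{theorem}

The next lemma links systems to segments.
It asks only the probes to cross a line.

\begin{lemma}
\label{lem:geometry}
Let $S$ be a non-empty family of pairwise disjoint segments crossing a line, and let $U$ be any family of segments.
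For a suitable order of $S$, there is a $4$-system on $U$ in which $N(s)$ is the set of members of $U$ that meet $s$, for every $s\in S$.
\end{lemma}

\begin{proof}
Let the line be the $x$-axis, and order $S$ from left to right along it.
Intersections within $U$ are irrelevant, which lets us pass to general position as follows.
Lengthen all segments slightly, so that the probes stay disjoint, the same pairs $s\in S$ and $u\in U$ intersect, and every such pair shares a point interior to both.
A segment $u$ overlaps at most one probe, as no two probes are collinear; if it does, rotate it slightly about a common interior point.
Now all intersections between $S$ and $U$ survive small perturbations.
We can thus assume that no member of $U$ is horizontal, no supporting line of a member of $U$ meets a probe on the axis, and the crossing points on any one probe have distinct distances from the axis.

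Let $b_u$ be the point where the supporting line of $u$ meets the axis.
A crossing of $s\in S$ with $u\in U$ has one of four types, according to whether it lies above or below the axis and whether $s$ meets the axis to the left or to the right of $b_u$.
Let $f^i_u(s)$ be the distance of the crossing from the axis if the crossing exists and has type $i$, and let $f^i_u(s)=\infty$ otherwise.
The domain of $f^i_u$ is the smallest interval containing all points where $f^i_u$ is finite, or an arbitrary single point if there are none.
It remains to exclude \eqref{eq:alternation}.
By symmetry, we consider only the type ``above and to the left'', and we write $g_u$ for the corresponding profile of $u$.

For a segment $z$, let $z(y)$ be the $x$-coordinate of its supporting line at height $y$.
Say that a probe \emph{reaches} a height $y\geq 0$ if it has a point at that height.
If two probes $s<s'$ both reach $y$, then $s(y)<s'(y)$.
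We claim the following, for every $u$ such that $g_u$ has a finite value:
\begin{equation}
\label{eq:left}
\text{if $s\in I(g_u)$, $s$ reaches $y$, and $y<g_u(s)$, then $s(y)<u(y)$.}
\end{equation}
All probes $s\in I(g_u)$ satisfy $s(0)<u(0)$.
If two of them, $s<s'$, meet the supporting line of $u$ at positive heights $h$ and $h'$, then $h'<h$, because $h'\geq h$ would give $s'(h)\leq u(h)=s(h)$.
Now suppose that \eqref{eq:left} fails, so that $s$ meets the supporting line of $u$ at a height $h\in(0,y]$.
There are probes $s_1\leq s\leq s_2$ at which $g_u$ is finite, and we have just seen that $g_u(s_2)\leq h\leq g_u(s_1)$.
Hence the meeting point lies on the segment $u$ itself, and $g_u(s)=h\leq y$.
This contradiction proves \eqref{eq:left}.

Suppose that \eqref{eq:alternation} holds for $g_u$ and $g_v$ in the roles of $f$ and $g$.
Let $y_1=g_u(p)$, $y_2=g_v(q)$, and $y_3=g_u(r)$.
By \eqref{eq:left}, we have
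\[
u(y_1)=p(y_1)<v(y_1),\qquad v(y_2)=q(y_2)<u(y_2),\qquad u(y_3)=r(y_3)<v(y_3).
\]
If $y_1\leq y_2$, then $q$ reaches $y_1$ and $y_1<g_u(q)$, so \eqref{eq:left} gives $q(y_1)<u(y_1)=p(y_1)$, contrary to $p<q$.
Thus $y_1>y_2$, and likewise $y_2>y_3$.
So the affine function $u(y)-v(y)$ changes sign twice, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:segments} from Theorem~\ref{thm:systems}]
Take $U$ and $S$ from Lemma~\ref{lem:probes}.
If $S=\emptyset$, then $\cf(U,S)\leq 1$.
Otherwise, Lemma~\ref{lem:geometry} and Theorem~\ref{thm:systems} give $\cf(U,S)=O(\log n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes} from Theorem~\ref{thm:systems}]
By the stretching argument of Middendorf and Pfeiffer \cite{MP92} (see also \cite{DKMW23}), every intersection graph of grounded L-shapes is an intersection graph of segments that lie on one side of a line and have distinct endpoints on it.
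A projective map sending that line to infinity turns such segments into rays.
Rays can in turn be truncated to a common large length and rescaled to unit segments, with no change to the intersection graph.
In view of the lower bound from \cite{KRS21}, it is therefore enough to prove the upper bound for unit segments.

Take $U$ and $S$ from Lemma~\ref{lem:probes}, and assume $S\neq\emptyset$.
A unit segment has a projection of length greater than $1/2$ on one of the axes.
Hence we can assign every probe to a line $x=j/2$ or $y=j/2$ that it crosses, where $j$ is an integer.
Apply Lemma~\ref{lem:geometry} to $U$ and the probes of each line separately, and concatenate the resulting orders to an order of $S$.
Divide the lines into $14$ groups by their direction and by the value of $j$ modulo $7$.
Two lines in one group are more than $3$ apart, so a segment $u\in U$ meets probes of at most one line in the group.
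Give $u$ the four profiles that it has for that line, extended by $\infty$, or four everywhere infinite profiles with one-point domains if there is no such line.
Profiles coming from different lines have disjoint domains.
We thus obtain a $56$-system, and Theorem~\ref{thm:systems} gives $\cf(U,S)=O(\log n)$.
\end{proof}

\subsection*{Overview of the proof of Theorem~\ref{thm:systems}}

The lower envelope of a straight family has linear size in two opposite situations: when every domain contains many endpoints of other domains, and when the domains are pairwise nested or disjoint.
We color the elements in rounds, and we maintain the first situation by setting an element aside as soon as one of its domains contains too few endpoints.
The domains that cause this can be divided into a small number of classes in the second situation.
So the elements set aside can be handled recursively, with one family fewer to watch, and the depth of the recursion is at most $c$.

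The number of classes grows with $n$, so we cannot afford a separate palette for each.
Instead, we color all classes at once and give them weights that decrease geometrically.
With these weights, the Delaunay graph of the union behaves like a graph of bounded average degree, and every round removes a constant fraction of the total weight.
The number of classes then enters the bound only through an additive term.

\subsection*{More notation and terminology}

For the rest of the section, fix $n$ and let $\Lambda=2+\log^*n$, where $\log^*$ is the iterated logarithm.

For a straight family $\cG$, go through the points of $S$ in order, skipping those where all members of $\cG$ are infinite, and write down the member with the smallest value.
After merging equal consecutive terms, we obtain the \emph{envelope} of $\cG$.
Its length is denoted by $\env(\cG)$.
A family of intervals is \emph{laminar} if any two of them are disjoint or one contains the other.
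We need the following bounds on Davenport--Schinzel sequences.
The first is elementary, and the others follow from the work of Hart and Sharir \cite{HS86}; see also \cite{Niv10,SA95}.

\begin{theorem}
\label{thm:DS}
There is a constant $C_0$ such that the following holds for every sequence over $m$ symbols with no two equal consecutive terms.
\begin{enumerate}
\item If it has no subsequence of the form $abab$ with $a\neq b$, then its length is at most $2m$.
\item If it has no subsequence of the form $ababa$ with $a\neq b$, then its length is at most $C_0m(1+\log^*m)$.
If, in addition, it is a concatenation of at most $z$ blocks each consisting of distinct symbols, then its length is at most $C_0(m+z+z\log^*z)$.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lem:envelopes}
There is a constant $C\geq 1$ such that every straight family $\cG$ of $m\leq n$ profiles has the following properties.
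\begin{enumerate}
\item\label{it:general} We have $\env(\cG)\leq C\Lambda m$.
\item\label{it:merge} If $\cG$ is partitioned into $\cH$ and $\cH'$, then $\env(\cG)\leq 4(\env(\cH)+\env(\cH'))$.
\item\label{it:laminar} If the domains form a laminar family, then $\env(\cG)\leq 2m$.
\item\label{it:pierced} If a set $Z\subseteq S$ with $\lvert Z\rvert\leq n$ meets every domain, then $\env(\cG)\leq C(m+\Lambda\lvert Z\rvert)$.
\end{enumerate}
Property \ref{it:merge} holds with no restriction on $m$.
\end{lemma}

\begin{proof}
If $f(s)<g(s)$, then $s\in I(f)$.
So if two profiles were alternately smaller at five points, then the three middle points would lie in both domains and would satisfy \eqref{eq:alternation}.
Hence the envelope of a straight family avoids $ababa$, and \ref{it:general} follows.

For \ref{it:merge}, assume $\env(\cG)>0$.
Cut $S$ into at most $\env(\cH)+\env(\cH')$ intervals so that on each of them, at most one member of $\cH$ appears in the envelope of $\cH$ and at most one member of $\cH'$ appears in the envelope of $\cH'$.
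Each interval contributes at most four terms to the envelope of $\cG$.

For \ref{it:laminar}, suppose that $f$ and $g$ form a subsequence $abab$ of the envelope.
Their domains intersect, so we can assume $I(f)\subseteq I(g)$.
The subsequence contains $f,g,f$, and the corresponding points lie in $I(f)$.
They satisfy \eqref{eq:alternation}, which is a contradiction.

For \ref{it:pierced}, let $z$ and $z'$ be the first and the last point of $Z$ in a domain $I(f)$.
Split $I(f)$ into a \emph{head} of points $s\leq z$, a \emph{middle} of points $z<s\leq z'$, and a \emph{tail} of points $s>z'$.
For each non-empty part, form the profile that has this part as its domain and agrees with $f$ on it.
All the new profiles together form a straight family, whose envelope is at least as long as that of $\cG$.
The heads form a laminar family, and so do the tails.
Every middle is a union of intervals $(z_1,z_2]$ between consecutive points of $Z$.
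On such an interval, the envelope of the middles avoids $aba$, by straightness.
So that envelope is a concatenation of at most $\lvert Z\rvert$ blocks of distinct symbols.
Now \ref{it:merge}, \ref{it:laminar}, and Theorem~\ref{thm:DS} give $\env(\cG)\leq 16\bigl(4m+C_0(m+\Lambda\lvert Z\rvert)\bigr)$.
\end{proof}

Fix a $c$-system on a set $U$ with $\lvert U\rvert\leq n$.
The \emph{$i$-domain} of $u\in U$ is $I(f^i_u)$.
For $W\subseteq U$, let $\env_i(W)=\env\bigl((f^i_u)_{u\in W}\bigr)$ and
\[
\sigma(W)=\max_{X\subseteq W}\sum_{i=1}^c\env_i(X).
\]
By Lemma~\ref{lem:envelopes}, any disjoint sets $X,Y\subseteq U$ satisfy
\begin{equation}
\label{eq:sigma}
\sigma(X\cup Y)\leq 4(\sigma(X)+\sigma(Y))\qquad\text{and}\qquad\sigma(Y)\leq cC\Lambda\lvert Y\rvert.
\end{equation}
The \emph{Delaunay graph} $D(W)$ has vertex set $W$.
Two elements $u$ and $v$ are adjacent in it if there is a point $s\in S$, called a \emph{witness}, such that $f_u(s)$ and $f_v(s)$ are finite and are the two smallest of the values $f_x(s)$ with $x\in W$.
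An edge of $D(W)$ with both ends in $X\subseteq W$ is also an edge of $D(X)$.

\subsection*{Reduction to a single round}

The following lemma supplies the color classes.

\begin{lemma}
\label{lem:round}
For all $c$ and $K$, there is $\delta>0$, independent of $n$ and $r$, with the following property.
Let $W\subseteq U$ be partitioned into sets $X_1,\ldots,X_r$, some possibly empty, with $\sigma(X_j)\leq K\lvert X_j\rvert$ for every $j$.
Give each element of $X_j$ the weight $\Lambda^{-j}$.
Then $D(W)$ has an independent set whose weight is at least $\delta$ times the weight of $W$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:systems} from Lemma~\ref{lem:round}]
For $J\subseteq\{1,\ldots,c\}$, call a set $W\subseteq U$ \emph{$J$-settled} if it has a partition into at most $\Lambda^{\lvert J\rvert}$ classes such that the $i$-domains within each class form a laminar family, for every $i\in J$.
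We prove by downward induction on $\lvert J\rvert$ that every $J$-settled set has a conflict-free coloring with $O_c(\log n)$ colors.
This suffices, because $U$ is $\emptyset$-settled.

Let $W$ be $J$-settled, with classes $X_1,\ldots,X_r$, and weight its elements as in Lemma~\ref{lem:round}.
We remove elements from the classes until all classes are empty.
Below, $X_j$ stands for what currently remains of the $j$th class.
Start with an empty set $R_i$ for every $i\notin J$, and repeat the following.
\begin{enumerate}[label=(\alph*)]
\item\label{step:aside} Suppose that for some $i\notin J$, some $j$, and some $u\in X_j$, the $i$-domain of $u$ contains fewer than $\Lambda$ of the $2\lvert X_j\rvert$ endpoints of the $i$-domains of $X_j$, counted with multiplicity.
Then move $u$ from $X_j$ to $R_i$.
\item\label{step:color} If \ref{step:aside} does not apply, then take a heaviest independent set in $D(X_1\cup\cdots\cup X_r)$, give it a new color, and remove it.
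\end{enumerate}

We first bound the number of steps \ref{step:color}.
Consider a class $X_j$ at the start of such a step, and let $X\subseteq X_j$.
For $i\in J$, Lemma~\ref{lem:envelopes}\,\ref{it:laminar} gives $\env_i(X)\leq 2\lvert X_j\rvert$.
For $i\notin J$, sort the $2\lvert X_j\rvert$ endpoints of the $i$-domains of $X_j$, and let $Z$ consist of every $\Lambda$th entry of the list.
Since \ref{step:aside} does not apply, each of these domains contains $\Lambda$ consecutive entries and hence a point of $Z$.
As $\Lambda\lvert Z\rvert\leq 2\lvert X_j\rvert$, Lemma~\ref{lem:envelopes}\,\ref{it:pierced} gives $\env_i(X)\leq 3C\lvert X_j\rvert$.
Thus Lemma~\ref{lem:round} applies with $K=3cC$, and the step removes at least a $\delta$-fraction of the remaining weight.
The initial weight is at most $n$, every element weighs at least $\Lambda^{-r}$, and $r\leq\Lambda^c$.
Therefore, the number of steps \ref{step:color} is at most
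\[
1+\delta^{-1}(\ln n+\Lambda^c\ln\Lambda)=O_c(\log n).
\]

Next, consider the elements moved to $R_i$ from one class.
Say that two of them \emph{overlap} if their $i$-domains intersect and neither contains the other.
In that case, each of the two domains contains an endpoint of the other.
By the condition in \ref{step:aside}, every such element overlaps fewer than $\Lambda$ of those moved after it.
Going through them greedily in reverse order, we divide them into $\Lambda$ sets with no overlaps.
This shows that $R_i$ is $(J\cup\{i\})$-settled.
We color each of the at most $c$ sets $R_i$ by the induction hypothesis, with a palette of its own.
In the base case $\lvert J\rvert=c$, there are no such sets.

It remains to check that the coloring of $W$ is conflict-free.
Let $N(s)\cap W\neq\emptyset$.
If $N(s)$ meets some $R_i$, then a color from the palette of $R_i$ occurs exactly once in $N(s)\cap W$.
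Otherwise, consider the last step \ref{step:color} that colors an element of $N(s)\cap W$.
It colors all elements of $N(s)\cap W$ that remain at that time.
If there were two or more, then the two with the smallest values at $s$ would be adjacent in the current Delaunay graph.
So there is exactly one.
\end{proof}

\subsection*{Dealing with a single round}

We first bound the number of Delaunay edges in terms of envelopes, using the random sampling technique of Clarkson and Shor \cite{CS89}.

\begin{lemma}
\label{lem:edges}
For every $W\subseteq U$, the graph $D(W)$ has at most $18c\,\sigma(W)$ edges.
\end{lemma}

\begin{proof}
Choose one witness $s$ for every edge $uv$.
The \emph{type} of the edge is the unordered pair of indices $i,j$, possibly equal, for which $f^i_u(s)$ and $f^j_v(s)$ are finite.

Let $i\neq j$.
At the witness of an edge of type $i,j$, its two ends are the lowest members of the $i$th and the $j$th family restricted to $W$.
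Cutting $S$ as in the proof of Lemma~\ref{lem:envelopes}\,\ref{it:merge}, we see that there are at most $\env_i(W)+\env_j(W)$ such edges.
All these types together account for at most $(c-1)\sigma(W)$ edges.

Now let $e_1,\ldots,e_M$ be the edges of type $i,i$, in the order of their witnesses, and assume $M\geq 1$.
For $1\leq k<M$, choose $u\in e_k\setminus e_{k+1}$ and $u'\in e_{k+1}\setminus e_k$.
A uniformly random set $X\subseteq W$ satisfies $X\cap(e_k\cup e_{k+1})=\{u,u'\}$ with probability at least $1/16$.
When it does, the lowest member of the $i$th family restricted to $X$ is $f^i_u$ at the witness of $e_k$ and $f^i_{u'}$ at the witness of $e_{k+1}$.
Hence some $X$ satisfies $\env_i(X)\geq(M-1)/16$.
Since $\sigma(W)\geq 1$, we get $M\leq 17\sigma(W)$.
Summing over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $w$ denote the weight, and let $Y_j=X_1\cup\cdots\cup X_{j-1}$.
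Orient the edges of $D(W)$ from the class with the larger index to the class with the smaller index, and arbitrarily within a class.
Every edge that starts in $X_j$ is an edge of $D(X_j\cup Y_j)$.
By Lemma~\ref{lem:edges} and \eqref{eq:sigma}, the number of such edges is at most
\[
18c\,\sigma(X_j\cup Y_j)\leq 72c\bigl(K\lvert X_j\rvert+cC\Lambda\lvert Y_j\rvert\bigr).
\]
The weights absorb the factor $\Lambda$.
Indeed, since $\Lambda\geq 2$, we have
\[
\sum_{j=1}^r\Lambda^{-j}\cdot\Lambda\lvert Y_j\rvert=\sum_{i=1}^r\lvert X_i\rvert\sum_{j=i+1}^r\Lambda^{1-j}\leq 2\sum_{i=1}^r\Lambda^{-i}\lvert X_i\rvert=2w(W).
\]
Consequently, the out-degrees satisfy $\sum_{u\in W}w(u)\deg^+(u)\leq d\,w(W)$, where $d=\lceil 72c(K+2cC)\rceil$.
The vertices of out-degree at most $2d$ therefore carry at least half of the weight.
They induce a $4d$-degenerate graph, which is a union of $4d+1$ independent sets.
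The heaviest of these sets proves the lemma with $\delta=1/(8d+2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:curves}}

Here the standard method is enough, in the following form.

\begin{lemma}[cf.\ \cite{ELRS03,HS05}]
\label{lem:peeling}
Let $\lvert U\rvert\leq n$, and let $S$ be a set of probes.
Suppose that for every $W\subseteq U$, there is a set of at most $d\lvert W\rvert$ pairs of elements of $W$ such that every probe with at least two neighbors in $W$ is adjacent to both elements of one of these pairs.
Then $\cf(U,S)\leq(2d+1)\ln n+1$.
\end{lemma}

\begin{proof}
Let $W$ be the set of uncolored elements.
By Turán's theorem, some subset of $W$ of size at least $\lvert W\rvert/(2d+1)$ contains none of the pairs.
Give it a new color and repeat.
The last round that colors a neighbor of a given probe colors all its remaining neighbors, so there is only one of them.
\end{proof}

Let $\lambda_k(m)$ be the maximum length of a sequence over $m$ symbols with no two equal consecutive terms and no alternating subsequence $abab\ldots$ of length $k+2$.
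We have $\lambda_3(m)=O(m\alpha(m))$ \cite{HS86}, and $\lambda_k(m)=O_k(2^{\alpha(m)^\nu}m)$ for some $\nu$ depending on $k$ \cite{ASS89}.

\begin{theorem}[Guibas, Sharir, Sifrony \cite{GSS89}]
\label{thm:face}
In an arrangement of $m$ curves any two of which have at most $t$ common points, every face has $O_t(\lambda_{t+2}(m))$ edges on its boundary.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Let $c_0$ be the fixed curve.
General position means that all intersections among the curves, including $c_0$, are proper crossings and that no point lies on three curves.
Take $U$ and $S$ from Lemma~\ref{lem:probes}, and let $\emptyset\neq W\subseteq U$.

For $X\subseteq W$, cut a tiny gap, away from all the other curves, in every member of $X$ around each of its crossings with $c_0$.
In the resulting arrangement of at most $(t+1)\lvert W\rvert$ curves, $c_0$ lies in a single face.
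Call the edges of that face the \emph{zone edges} of $X$.
They are pairwise disjoint open arcs that avoid $c_0$.
By Theorem~\ref{thm:face}, there is a bound $z=O_t\bigl(\lambda_{t+2}((t+1)\lvert W\rvert)\bigr)$ on their number that is valid for all $X\subseteq W$.
We will find $O(z)$ pairs as required in Lemma~\ref{lem:peeling}.
Since $\alpha((t+1)n)=\alpha(n)+O_t(1)$, the theorem will follow from Lemmas \ref{lem:probes} and~\ref{lem:peeling}.

Let $s$ be a probe that meets at least two members of $W$.
The curve $c_0$ cuts $s$ into pieces, each of which has an end on $c_0$.
If some piece meets two distinct members of $W$, then we call $s$ \emph{deep}.
In that case, let $\gamma_s$ be the shortest part of that piece that starts at a chosen end on $c_0$ and meets two distinct members of $W$.
If $s$ is not deep, then let $\gamma_s$ be a subarc of $s$ whose endpoints lie on two distinct members of $W$ and whose interior avoids all members of $W$.
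In both cases, $\gamma_s$ meets exactly two members of $W$, and we select this pair.

If $s$ is not deep, then $\gamma_s$ crosses $c_0$, so it connects two zone edges of $W$.
These arcs are pairwise disjoint, and their interiors avoid all zone edges.
Thus the pairs of zone edges that they connect form a planar graph on at most $z$ vertices, and such probes select at most $3z$ distinct pairs.

Suppose that the deep probes select $M$ distinct pairs, and keep one arc $\gamma_s$ for each of these pairs.
At least $M/2$ of the arcs leave $c_0$ on the same side.
Keep only those, and order them along $c_0$.
The sampling argument from the proof of Lemma~\ref{lem:edges} gives a set $X\subseteq W$ and at least $(M/2-1)/16$ pairs of consecutive arcs such that each arc of the pair meets exactly one member of $X$ and these two members differ.
Discard the arcs that meet no member of $X$, and truncate each of the others at its first point on a member of $X$.
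That point lies on a zone edge of $X$.
List these zone edges in the order of the arcs.
A subsequence $abab$ would yield two disjoint curves that touch $c_0$ only at their endpoints, all from the same side, with the endpoints interleaved along $c_0$.
This is excluded by the Jordan curve theorem.
By Theorem~\ref{thm:DS}, we have $(M/2-1)/16\leq 2z$, so $M\leq 64z+2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:colorable}}

\begin{proof}[Proof of Theorem~\ref{thm:colorable}]
Take $U$ and $S$ from Lemma~\ref{lem:probes}, and partition $U$ into independent sets $U_1,\ldots,U_k$.
We treat each $U_i$ by the planarity argument used in \cite{KRS21}.
Let $W\subseteq U_i$.
Every probe that meets at least two members of $W$ contains an arc that joins two of them and otherwise avoids all members of $W$.
The members of $W$ are pairwise disjoint, and so are these arcs.
Hence the joined pairs form a planar graph on $W$, and Lemma~\ref{lem:peeling} applies with $d=3$.
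By \eqref{eq:additive} and Lemma~\ref{lem:probes}, we get $\cf(G)\leq k(7\ln n+1)+9\log n+1$.

For the lower bound, let $m$ be the largest power of $2$ with $2k^2m^2\leq n$.
For large $n$, it exists and satisfies $m\geq n^\varepsilon/3$.
Take $k-1$ thin bundles, each of $m$ disjoint parallel segments, so that any two segments from different bundles cross and no three segments share a point.
Number the segments of each bundle in their natural order.
A \emph{dyadic block} is a bundle or, recursively, the first or the second half of a dyadic block of size at least $2$.
Add the following pairwise disjoint segments:
\begin{itemize}
\item for every crossing point, a tiny segment through it that meets only the two crossing segments,
\item for every dyadic block, a short transversal segment that meets exactly the members of the block.
\end{itemize}
The transversals are placed at different positions along their bundle, away from the other bundles.
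The intersection graph is $k$-colorable, with one color for each bundle and one for the added segments.
It has at most $3km+k^2m^2/2\leq n$ vertices, and we add isolated segments to make the number exactly $n$.

In a conflict-free coloring, the tiny segments force different bundles to use disjoint sets of colors.
Every dyadic block has a color that occurs in it exactly once, and if the block has size at least $2$, then this color is absent from one of its halves.
By induction, a block of size $2^j$ uses at least $j+1$ colors.
Therefore, $\cf(G)\geq(k-1)(\log m+1)=\Omega_\varepsilon(k\log n)$.
\end{proof}

\end{document}
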